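\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.2in]{geometry}

\newcommand{\kk}{\pmb k}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\bb}{\mathfrak b}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\ad}{\operatorname{ad}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{chunk}[theorem]{}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}
\numberwithin{equation}{theorem}

\begin{document}

\title[$G$-regularity and flat homomorphisms]{$G$-regularity does not ascend along\\ flat homomorphisms}
\author{Claude}
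\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R\to S$ be a flat local homomorphism. Takahashi asked whether all totally reflexive $S$-modules are free when this holds over $R$ and over the closed fiber. We prove that the answer is no. Over every field of characteristic zero there is a counterexample in which the rings are Artinian and $S$ is a finitely generated free $R$-module.
\end{abstract}

\maketitle

\section{Introduction.}

Let $(R,\m)$ be a commutative Noetherian local ring. A doubly infinite complex $Y$ of finitely generated free $R$-modules is {\it totally acyclic} when both $Y$ and $\Hom_R(Y,R)$ are exact. The cokernels of the differentials in such complexes are the {\it totally reflexive} modules of Auslander and Bridger \cite{AB}. Takahashi \cite{T08} named $R$ {\it $G$-regular} if all of these modules are free. Regular rings have this property. So do Golod rings other than hypersurfaces \cite[3.5]{AM}, and non-Gorenstein rings whose maximal ideal is decomposable \cite{NT}.

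The theme of \cite{T08} is that $G$-regular rings behave much like regular rings. It is shown there that $G$-regularity descends along flat local homomorphisms, and that it passes to power series rings and to completions. The general problem of ascent is posed in \cite[Section 6]{T08}.

\begin{question}[Takahashi]
Let $R\to S$ be a flat local homomorphism. If $R$ and $S/\m S$ are $G$-regular, is $S$ also $G$-regular?
\end{question}

The corresponding statements for the regular, complete intersection, Gorenstein, and Cohen--Macaulay properties are all true. Our main result, Theorem~\ref{main}, answers the Question in the negative. In the example the rings are finite dimensional algebras over an arbitrary field of characteristic zero.

The base of a module-finite counterexample must carry a non-zero minimal exact complex of finitely generated free modules, although no such complex is totally acyclic; see Observation~\ref{needed}. Exact complexes of this kind whose duals are not exact were first found by Jorgensen and \c Sega \cite{JS}. Recently Kimura, Mifune, Otake, and Takahashi \cite{KMOT} showed that a $G$-regular Artinian ring can have non-free Gorenstein projective modules which are not finitely generated. Neither result decides the Question.

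The proof is assembled from the following three statements. In them $\kk$ is a field of characteristic zero, an {\it algebra} is a finite dimensional commutative local $\kk$-algebra with residue field $\kk$, $(-)^\vee$ is the $\kk$-dual, and $\omega_C=C^\vee$. A {\it free complex} is a doubly infinite complex of finitely generated free modules. The proofs are found in \ref{proof-split}, \ref{proof-test}, and \ref{proof-bimodule}, respectively.

\begin{theorem}\label{split}
Let $J$ be a proper ideal of an algebra $C$, and suppose that $J\cong \omega_{C/J}^{\oplus 2}\oplus N$ for some $C$-module $N$. If $Y$ is a totally acyclic complex over $C$, then $Y\otimes_CC/J$, $Y\otimes_CN$, and $Y\otimes_CN^\vee$ are exact.
\end{theorem}

\begin{theorem}\label{test}
Let $A$ and $N$ be the algebra and the $A$-module of Setup~{\rm\ref{setup-A}}. If $Y$ is a minimal free complex over $A$, and both $Y\otimes_AN$ and $Y\otimes_AN^\vee$ are exact, then $Y=0$.
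\end{theorem}

\begin{theorem}\label{bimodule}
For the same $A$ and $N$, there exist an algebra $B$, a non-zero minimal totally acyclic complex $T$ over $B$, and a $B\otimes_{\kk}A$-module $P$, free of finite rank over $A$, such that
\begin{enumerate}[\rm(a)]
\item\label{bimodule.a} $X\otimes_BP\otimes_AM$ is exact whenever $X$ is $T$ or $\Hom_B(T,B)$ and $M$ is $A$, $\omega_A$, or $N$, and
\item\label{bimodule.b} $\kk$ is a direct summand of the $B$-module $P\otimes_A\kk$.
\end{enumerate}
\end{theorem}

Theorem~\ref{split} is a variant of a method of Striuli and Vraciu \cite{SV} and Kustin and Vraciu \cite{KV}, who prove $G$-regularity by splitting a test module off a syzygy of the canonical module. Here $N\oplus N^\vee$ plays the role of the test module. The new feature is that $N$ alone detects too little: by Theorem~\ref{bimodule}, a single bimodule carries both $T$ and its dual to complexes which are exact against $N$.

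In Section~\ref{sec-B} we construct $B$ and $T$. Section~\ref{sec-operators} contains the linear algebra behind Theorem~\ref{test}, and Section~\ref{sec-test} contains its proof. The bimodule is built in Section~\ref{sec-bimodule}. The flat homomorphism appears in Section~\ref{sec-main}.

\section{Notation, conventions, and preliminary results.}

The conventions stated before Theorem~\ref{split} remain in force. Modules are finitely generated, and $\m_C$ is the maximal ideal of the algebra $C$. For operators $a$ and $b$ we write $[a,b]=ab-ba$ and $\{a,b\}=ab+ba$. The trivial extension of $C$ by a module $M$ is denoted by $C\ltimes M$.

\begin{chunk}\label{minimal}
A free complex $(Y,d)$ over $C$ is {\it minimal} if $d(Y)\subseteq \m_CY$. Put $Y^*=\Hom_C(Y,C)$. The algebra $C$ is $G$-regular if and only if zero is the only minimal totally acyclic complex over $C$; see \cite[Section 8]{AM}. There is an isomorphism $Y\otimes_C\omega_C\cong (Y^*)^\vee$. Hence $Y$ is totally acyclic if and only if $Y$ and $Y\otimes_C\omega_C$ are exact.
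\end{chunk}

\begin{chunk}\label{proof-split}{\bf The proof of Theorem~\ref{split}.}
For a $C$-module $M$, let $h_n(M)$ be the dimension of $\HH_n(Y\otimes_CM)$. This number is finite, and it is zero for $M=C$ and for $M=\omega_C$. Tensor $Y$ with the exact sequences
$$0\to J\to C\to C/J\to 0\quad\text{and}\quad 0\to \omega_{C/J}\to\omega_C\to J^\vee\to 0.$$
Since $J^\vee\cong (C/J)^{\oplus2}\oplus N^\vee$, we obtain
\begin{align*}
h_n(C/J)&=2h_{n-1}(\omega_{C/J})+h_{n-1}(N),\\
h_{n-1}(\omega_{C/J})&=2h_n(C/J)+h_n(N^\vee).
\end{align*}
Thus $h_n(C/J)\ge 4h_n(C/J)$, and every term in both equations is zero. \qed
\end{chunk}

\begin{chunk}\label{tangent}{\bf Operators attached to a free complex.}
A {\it tangent vector} of $C$ is a $\kk$-linear map $\xi:\m_C\to\kk$ which vanishes on $\m_C^2$. It determines a homomorphism $C\to\kk[\varepsilon]/(\varepsilon^2)$, which sends $t\in\m_C$ to $\xi(t)\varepsilon$. We write $\kk_\xi$ for the resulting $C$-module of length two.

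For a free complex $Y$ over $C$, put $V(Y)=\HH(Y\otimes_C\kk)$. The sequence $0\to\kk\to\kk_\xi\to\kk\to0$ gives a connecting map
$$D_\xi:V(Y)\to V(Y)$$
of degree $-1$, which depends linearly on $\xi$. If $Y$ is minimal, then $V(Y)=Y\otimes_C\kk$, and the matrices of $D_\xi$ are obtained by applying $\xi$ to the entries of $d$. If $f:C\to C'$ is a homomorphism of algebras and $\xi'$ is a tangent vector of $C'$, then the operator $D_{\xi'}$ for $Y\otimes_CC'$ is the operator $D_{\xi'\circ f}$ for $Y$.
\end{chunk}

The equation $d^2=0$ imposes quadratic relations on these operators. The next observation is the computation that is made in the proof of \cite[Theorem 7.1]{KV}.

\begin{observation}\label{anti}
Let $Y$ be a minimal free complex over $C$, and let $C\to C'\otimes_{\kk}C''$ be a homomorphism of algebras. If $\xi'$ and $\xi''$ are tangent vectors of $C$ which are pulled back from $C'$ and $C''$, respectively, then $\{D_{\xi'},D_{\xi''}\}=0$.
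\end{observation}

\begin{proof}
The two vectors define a homomorphism from $C$ to $\kk[\varepsilon',\varepsilon'']/(\varepsilon'^2,\varepsilon''^2)$. Over this ring $d$ is congruent to $\varepsilon'D_{\xi'}+\varepsilon''D_{\xi''}$ modulo $\varepsilon'\varepsilon''$. Therefore $0=d^2=\varepsilon'\varepsilon''\{D_{\xi'},D_{\xi''}\}$.
\end{proof}

\begin{chunk}\label{pencil}{\bf The module of a matrix.}
Let $L=(\xi_{ij})$ be an $r\times r$ matrix of tangent vectors of $C$. Define $N(L)$ to be $\kk^r\oplus\kk^r$, with $t\in\m_C$ acting by
$$t\cdot(y,y')=(0,L(t)y).$$
Observe that $N(L)^\vee\cong N(L^{\rm T})$, where $L^{\rm T}$ is the transpose of $L$. For any free complex $Y$, the connecting map induced by $0\to\kk^r\to N(L)\to\kk^r\to0$ is the matrix of operators $D_L=(D_{\xi_{ij}})$. Consequently,
$$Y\otimes_CN(L)\text{ is exact}\iff D_L:V(Y)^r\to V(Y)^r\text{ is bijective.}$$
\end{chunk}

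\section{A complex of constant rank.}\label{sec-B}

The differentials of the complex in this section depend on the homological degree, as in the examples of Gasharov and Peeva \cite{GP}. We choose the ring so that a certain commutator relation holds for {\it every} minimal free complex.

\begin{setup}\label{setup-B}
Let $B$ be the quotient of $\kk[x,w_1,w_2,w_3,w_4]$ by the ideal generated by
$$x^2,\qquad w_2^2-xw_3,\qquad w_1w_3-xw_4,$$
and the eight monomials $w_iw_j$ other than $w_2^2$ and $w_1w_3$. All cubic monomials vanish in $B$, and the ten elements $1,x,w_i,xw_i$ form a basis. Put $\n=\m_B$ and $\bb=(w_1,w_2,w_3,w_4)$. Let $\xi_0,\xi_1,\dots,\xi_4$ be the tangent vectors dual to $x,w_1,\dots,w_4$.

For a minimal free complex $X$ over $B$, write $D_j=D_{\xi_j}$, and define operators on $V(X)$ by
$$\ell=D_0^2,\qquad m=\{D_1,D_4\},\qquad \nu=[D_2^2,D_1^2].$$
\end{setup}

\begin{lemma}\label{relations}
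For every minimal free complex over $B$, the operator $D_0$ anticommutes with $D_1$ and $D_2$. Furthermore, $[\ell,m]=\nu$ and $[\ell,\nu]=0$.
\end{lemma}

\begin{proof}
The coefficients of $xw_1,\dots,xw_4$ in the equation $d^2=0$ give
$$\{D_0,D_1\}=\{D_0,D_2\}=0,\quad \{D_0,D_3\}=-D_2^2,\quad \{D_0,D_4\}=-\{D_1,D_3\}.$$
So $\ell$ commutes with $D_1$ and $D_2$, and hence with $\nu$. The identities $[a^2,b]=[a,\{a,b\}]$ and $[a,\{b,c\}]=[\{a,b\},c]+[\{a,c\},b]$ yield
$$[\ell,D_4]=-[D_0,\{D_1,D_3\}]=[D_2^2,D_1].$$
Therefore $[\ell,m]=\{D_1,[D_2^2,D_1]\}=[D_2^2,D_1^2]$.
\end{proof}

\begin{definition}\label{admissible}
A minimal free complex over $B$ is {\it admissible} if $\nu$ is bijective and, in suitable bases, every differential is congruent modulo $\bb$ to $x$ times an identity matrix. In particular, $D_0$ is bijective for such a complex.
\end{definition}

\begin{chunk}\label{T}{\bf The complex $T$.}
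Consider the matrices
$$U_1=\begin{bmatrix}1&0\\0&0\end{bmatrix},\qquad U_2=\begin{bmatrix}1&1\\1&1\end{bmatrix},\qquad [U_1,U_2]=\begin{bmatrix}0&1\\-1&0\end{bmatrix}.$$
Let $T_n=B^2$ for all integers $n$, and define $d_n:T_n\to T_{n-1}$ by
$$d_n=x\cdot{\rm id}+(-1)^n(w_1U_1+w_2U_2)+w_3U_2+(-1)^nn\,w_4[U_1,U_2].$$
In $d_nd_{n+1}$ the coefficients of $xw_1$ and $xw_2$ cancel. The coefficient of $xw_3$ is $2U_2-U_2^2=0$, and that of $xw_4$ is
$$(-1)^n\big(n-(n+1)\big)[U_1,U_2]+(-1)^n(U_1U_2-U_2U_1)=0.$$
So $T$ is a minimal free complex. On $V(T)$ we have $D_1^2=-U_1$ and $D_2^2=-2U_2$. Thus $\nu=2[U_2,U_1]$ is bijective. The matrices $U_1$ and $U_2$ are symmetric, so the same calculation applies to $T^*$. We conclude that $T$ and $T^*$ are admissible.
\end{chunk}

\begin{lemma}\label{G}
There is an exact sequence of $B$-modules
\begin{equation}\label{seq-G}0\to\kk\to G\to\n\to0\end{equation}
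such that $X$, $X\otimes_B\omega_B$, and $X\otimes_BG$ are exact for every admissible complex $X$. In particular, $T$ is totally acyclic.
\end{lemma}

\begin{proof}
The complex $X\otimes_BB/\bb$ is exact, because $B/\bb=\kk[x]/(x^2)$ and the differential is multiplication by $x$. Hence $X\otimes_BM$ is exact whenever $M$ has a filtration with all factors isomorphic to $B/\bb$. The chain
$$0\subset(w_4)\subset(w_3,w_4)\subset(w_2,w_3,w_4)\subset\bb\subset B$$
provides such filtrations of $\bb$ and of $B$. Its dual provides one of $\omega_B$.

Let $G$ be the fiber product of the surjections $\n\to\n/\bb\cong\kk$ and $B/\bb\to\kk$. Projection to $\n$ gives (\ref{seq-G}). The other projection exhibits $G$ as an extension of $B/\bb$ by $\bb$.
\end{proof}

\section{Two commuting pairs of operators.}\label{sec-operators}

This section is the only place where we use more about the characteristic of $\kk$ than the invertibility of $2$.

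\begin{chunk}\label{jacobson}
We recall two classical facts; see \cite{J}. Let $a$ and $b$ be operators on a $\kk$-vector space, and suppose that $c=[a,b]$ commutes with $a$.
\begin{enumerate}[\rm(a)]
\item\label{jacobson.a} If $a$ is nilpotent, then so is $c$. Indeed, $(\ad a)^n(b^n)=n!\,c^n$.
\item\label{jacobson.b} If the space is finite dimensional, then $c$ is nilpotent. Indeed, $c^n=[a,bc^{n-1}]$ has trace zero for all $n\ge1$.
\end{enumerate}
\end{chunk}

\begin{chunk}\label{theta}
Let $W$ be a $\mathbb Z$-graded vector space with finite dimensional components. Let $a$ and $b$ be operators of degree $-2$ such that $a$ and $c=[a,b]$ are bijective and commute with each other. Define an operator $\Theta=\Theta(a,b)$ of degree zero by
$$\Theta y=bac^{-1}y-\tfrac n2\,y\qquad\text{for $y\in W_n$.}$$
The equation $a(bac^{-1})=(bac^{-1})a+a$ shows that $\Theta$ commutes with $a$. Hence every eigenvalue of $\Theta$ occurs on $W_0\oplus W_1$, and there are only finitely many eigenvalues. If $u$ is an operator of degree $-j$ which commutes with $a$ and $b$, then
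\begin{equation}\label{shift}\Theta u=u\big(\Theta+\tfrac j2\big).\end{equation}
\end{chunk}

\begin{proposition}\label{linear}
Let $V$ be a non-zero $\mathbb Z$-graded vector space with finite dimensional components. Let $z_1,z_2,e$ be operators on $V$ of degree $-1$, and let $m_1,m_2$ be operators of degree $-2$. Put $\ell_i=z_i^2$ and $\nu_i=[\ell_i,m_i]$, and put
$$\ell=\ell_1+\ell_2,\qquad m=m_1+m_2,\qquad\nu=\nu_1+\nu_2.$$
Assume that
\begin{enumerate}[\rm(a)]
\item\label{linear.a} $z_i$ and $m_i$ commute with $\ell_j$ and $m_j$ when $i\ne j$,
\item\label{linear.b} $[\ell_i,\nu_i]=0$ for $i=1,2$,
\item\label{linear.c} $e$ commutes with $\ell$ and $m$, and
\item\label{linear.d} $\ell$ and $\nu$ are bijective.
\end{enumerate}
Then $\ker e\cap\ker z_i\ne0$ for some $i$.
\end{proposition}

\begin{proof}
We may assume that $\kk$ is algebraically closed. Notice that $\ell_1,\ell_2,\nu_1,\nu_2$ commute with one another, and that $[\ell,m]=\nu$.

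\medskip\noindent{\bf Step 1.} {\it There is a decomposition $V=V^1\oplus V^2$, stable under $z_1,z_2,m_1,m_2$, such that $\ell_i$ and $\nu_i$ are bijective on $V^i$.}

Since $\ell$ is bijective, there is an integer $q$ with $\dim V_n\le q$ for all $n$. Apply Fitting's lemma to the degree zero operator $\ell_i\ell^{-1}$. It gives
$$V=\ker\ell_i^q\oplus\im\ell_i^q,$$
with $\ell_i$ bijective on the second summand. Neither summand changes when $q$ is increased. The summands are stable under every operator which commutes with $\ell_i$. They are also stable under $m_i$, because
$$\ell_i^{q+1}m_i-m_i\ell_i^{q+1}=(q+1)\nu_i\ell_i^q.$$
Combining the decompositions for $i=1$ and $i=2$ splits $V$ into four stable summands. On each of them $\ell$ and $\nu$ are bijective, and each $\ell_i$ is either nilpotent or bijective.

The summand on which both $\ell_i$ are nilpotent is zero, because $\ell$ is bijective. Let $W$ be the summand on which both are bijective. The operators $\ell_1\ell_2^{-1}$ and $m_1\ell_2^{-1}$ preserve each $W_n$. Their commutator is $\nu_1\ell_2^{-2}$, which commutes with $\ell_1\ell_2^{-1}$. By \ref{jacobson}.(\ref{jacobson.b}), $\nu_1^qW=0$. In the same way $\nu_2^qW=0$. So $\nu$ is nilpotent on $W$, and $W=0$.

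Let $V^i$ be the summand on which $\ell_i$ is bijective and $\ell_j$ is nilpotent, where $j\neq i$. By \ref{jacobson}.(\ref{jacobson.a}), $\nu_j$ is nilpotent on $V^i$. Hence $\nu_i=\nu-\nu_j$ is bijective there.

\medskip Use \ref{theta} to define $\Theta=\Theta(\ell,m)$ on $V$ and $\Theta_i=\Theta(\ell_i,m_i)$ on $V^i$. Observe that $\Theta$ preserves $V^1$ and $V^2$.

\medskip\noindent{\bf Step 2.} {\it The operators $\Theta$ and $\Theta_i$ have the same eigenvalues on $V^i$. If $j\ne i$, then they agree on the vectors of $V^i$ which are killed by $z_j$ and $m_j$.}

By symmetry, take $i=1$. The operators $z_2$ and $m_2$ commute with $\ell_1$ and $m_1$. By (\ref{shift}), they add $\frac12$ and $1$, respectively, to the generalized eigenvalues of $\Theta_1$. There are finitely many eigenvalues and $\kk$ has characteristic zero. So all sufficiently long words in $z_2$ and $m_2$ vanish on $V^1$.

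Let $W^s$ be the set of vectors of $V^1$ which are killed by all words of length $s$ in $z_2$ and $m_2$. These subspaces form a finite filtration of $V^1$. It is stable under $\ell_1$, $m_1$, and $\nu_1^{\pm1}$, while $\ell_2$, $m_2$, and $\nu_2$ map $W^s$ into $W^{s-1}$. It is therefore stable under $\nu^{-1}$, and $\Theta$ and $\Theta_1$ induce the same operator on each $W^s/W^{s-1}$. Both assertions follow.

\medskip\noindent{\bf Step 3.}
Choose an eigenvalue $\lambda$ of $\Theta$ such that $\lambda+\frac s2$ is not an eigenvalue of $\Theta$ for any positive integer $s$. By symmetry, we may assume that $\lambda$ occurs on $V^1$. By Step~2, there is a non-zero vector $y\in V^1$ with $\Theta_1y=\lambda y$, and neither $\lambda+\frac12$ nor $\lambda+1$ is an eigenvalue of $\Theta_1$. Equation (\ref{shift}) now gives $z_2y=m_2y=0$. Step~2 then shows that $\Theta y=\lambda y$. Finally, (\ref{linear.c}) and (\ref{shift}) give $\Theta(ey)=(\lambda+\frac12)ey$, and so $ey=0$.
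\end{proof}

\section{The test module.}\label{sec-test}

\begin{chunk}\label{bimodules}
Let $E=B\otimes_{\kk}B$. For an $E$-module $M$, we write $M_{(1)}$ and $M_{(2)}$ for the $B$-modules given by the first and the second tensor factor. We also view $M$ as a $B$-bimodule, with the first factor acting on the left. Let $I$ be the kernel of the multiplication map $\mu:E\to B$, and fix an exact sequence of $E$-modules
\begin{equation}\label{seq-K}0\to K\to E^g\to I\to0.\end{equation}
Both (\ref{seq-K}) and $0\to I\to E\to B\to0$ split on each side. Hence $I$ and $K$ are free on each side.

For a $B$-module $M$, put $\Omega M=I\otimes_BM$. The functor $\Omega$ is exact, and there is a natural exact sequence
\begin{equation}\label{seq-Omega}0\to\Omega M\to B\otimes_{\kk}M\to M\to0.\end{equation}
In particular, $\Omega\kk=\n$. So (\ref{seq-K}) gives a free presentation
\begin{equation}\label{seq-n}0\to K\otimes_B\kk\to B^g\to\n\to0.\end{equation}
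Every extension of $\n$ by $\kk$ is a pushout of (\ref{seq-n}). Fix an $E$-linear map $\psi:K\to\kk$ such that the pushout along the induced map $K\otimes_B\kk\to\kk$ is (\ref{seq-G}).
\end{chunk}

\begin{setup}\label{setup-A}
Regard $B$ as an $E$-module by way of $\mu$, and define
$$F=B\oplus K\quad\text{and}\quad A=E\ltimes F.$$
Let $\pi_i:A\to B$ be the homomorphism which kills $F$, is the identity on the $i$-th tensor factor of $E$, and kills the maximal ideal of the other factor. We use the following tangent vectors of $A$.
\begin{itemize}
\item For a tangent vector $\xi$ of $B$, put $\xi^{(i)}=\xi\circ\pi_i$ and $\bar\xi=\xi^{(1)}+\xi^{(2)}$. Thus $\bar\xi$ is the pullback of $\xi$ along $A\to E\xrightarrow{\mu}B$.
\item The vector $\epsilon$ is the residue map on the summand $B$ of $F$, and is zero on $\m_E\oplus K$.
\item The vector $\psi$ is the map of \ref{bimodules} on $K$, and is zero on $\m_E\oplus B$.
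\end{itemize}
Abbreviate $z=\bar\xi_0$, $u=\bar\xi_1$, and $v=\bar\xi_2$. Define
$$L_0=\begin{bmatrix}z\end{bmatrix},\qquad
L_1=\begin{bmatrix}
0&0&0&v&0&0&-u\\
-u&z&0&0&0&0&0\\
0&-u&z&0&0&0&0\\
0&0&-v&z&0&0&0\\
-v&0&0&0&z&0&0\\
0&0&0&0&-v&z&0\\
0&0&0&0&0&-u&z
\end{bmatrix},$$
$$L_2=\begin{bmatrix}\xi_0^{(2)}&\psi\\ \epsilon&z\end{bmatrix},\qquad
L_3=\begin{bmatrix}\xi_0^{(1)}&\epsilon\\ \psi&z\end{bmatrix}.$$
Finally, in the notation of \ref{pencil}, let
$$N=N(L_0)\oplus N(L_1)\oplus N(L_2)\oplus N(L_3).$$
\end{setup}

The matrix $L_1$ is a linearization of a commutator, in the sense of Higman \cite{H}.

\begin{observation}\label{higman}
Let $Y$ be a free complex over $A$. Suppose that $D_z$ is bijective and anticommutes with $D_u$ and $D_v$. Then $D_{L_1}$ is bijective if and only if $[D_v^2,D_u^2]$ is bijective.
\end{observation}

\begin{proof}
The lower right $6\times6$ block of $D_{L_1}$ is triangular with $D_z$ on the diagonal, so it is bijective. Its Schur complement is
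$$D_z\big[(D_z^{-1}D_v)^2,(D_z^{-1}D_u)^2\big]=D_z^{-3}[D_v^2,D_u^2].\qedhere$$
\end{proof}

\begin{chunk}\label{proof-test}{\bf The proof of Theorem~\ref{test}.}
Suppose that $Y\neq0$. We apply Proposition~\ref{linear} to $V=V(Y)$, with
$$z_i=D_{\xi_0^{(i)}},\qquad m_i=\big\{D_{\xi_1^{(i)}},D_{\xi_4^{(i)}}\big\},\qquad e=D_\epsilon.$$

Apply Observation~\ref{anti} to the projection $A\to B\otimes_{\kk}B$. It shows that every operator $D_{\xi^{(1)}}$ anticommutes with every operator $D_{\eta^{(2)}}$. This gives hypothesis~(\ref{linear.a}). Hypothesis~(\ref{linear.b}) is Lemma~\ref{relations} for the base change of $Y$ along $\pi_i$.

Let $\bar Y$ be the base change of $Y$ along $A\to E\xrightarrow{\mu}B$. The operators $D_j$ for $\bar Y$ are the operators $D_{\bar\xi_j}$ for $Y$. The mixed terms cancel in the products, so
$$\ell_1+\ell_2=D_z^2\quad\text{and}\quad m_1+m_2=\{D_{\bar\xi_1},D_{\bar\xi_4}\}.$$
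Lemma~\ref{relations} for $\bar Y$ now shows that $D_z$ anticommutes with $D_u$ and $D_v$, and that
$$\nu_1+\nu_2=[\ell_1+\ell_2,m_1+m_2]=[D_v^2,D_u^2].$$

Killing $K$ and applying $\mu$ gives a homomorphism
$$A\to B\ltimes B=B\otimes_{\kk}\kk[\varepsilon]/(\varepsilon^2).$$
The vectors $\bar\xi_j$ are pulled back from the first factor, and $\epsilon$ is pulled back from the second. By Observation~\ref{anti}, $e$ anticommutes with every $D_{\bar\xi_j}$. This gives hypothesis~(\ref{linear.c}).

The complexes $Y\otimes_AN$ and $Y\otimes_AN^\vee$ are exact. By \ref{pencil}, the operators $D_{L_0}$, $D_{L_1}$, $D_{L_2}$, and $D_{L_3^{\rm T}}$ are bijective. The first two of these, together with Observation~\ref{higman}, give hypothesis~(\ref{linear.d}). The first columns of the last two are
$$\begin{bmatrix}z_2\\e\end{bmatrix}\quad\text{and}\quad\begin{bmatrix}z_1\\e\end{bmatrix},$$
so these columns are injective. Thus $\ker e\cap\ker z_i=0$ for both values of $i$, which contradicts Proposition~\ref{linear}. \qed
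\end{chunk}

\section{The bimodule.}\label{sec-bimodule}

We keep the notation of Section~\ref{sec-test}. In this section there is an additional action of $B$, which we call the {\it outer} action. It is this action that is used when we tensor with a complex of $B$-modules.

\begin{chunk}\label{construct}{\bf The construction of $P$.}
Consider two $B\otimes_{\kk}E$-modules. The first is $P_1=E$, with outer action through the first tensor factor. The second is $P_2=I\otimes_BE_{(2)}$, with outer action on the left of $I$. Both are free over $E$. For every $E$-module $M$ we have
\begin{equation}\label{P-tensor}P_1\otimes_EM=M_{(1)}\quad\text{and}\quad P_2\otimes_EM=\Omega(M_{(2)}).\end{equation}

We define two exact sequences of $B\otimes_{\kk}E$-modules,
\begin{gather}
0\to P_2\otimes_EB\to Q_1\to P_1\to0,\label{Q1}\\
0\to P_1\otimes_EK\to Q_2\to P_2\to0.\label{Q2}
\end{gather}
For the first, take $0\to I\to B\otimes_{\kk}B\to B\to0$, with the outer action on the left and with $E$ acting on the right through $\mu$. Its kernel is $P_2\otimes_EB$. Pull this sequence back along $\mu:P_1\to B$. For the second, apply $-\otimes_BE_{(2)}$ to (\ref{seq-K}). Push the result out along the multiplication map $K\otimes_BE_{(2)}\to K=P_1\otimes_EK$.

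Put $P^\circ=P_1\oplus P_2$ and
$$P=Q_1\oplus Q_2\oplus(P_1\otimes_EB)\oplus(P_2\otimes_EK).$$
There is an exact sequence
\begin{equation}\label{seq-P}0\to P^\circ\otimes_EF\to P\to P^\circ\to0.\end{equation}
Let $f\in F$ act on $P$ by sending an element with image $p\in P^\circ$ to $p\otimes f$. This makes $P$ a $B\otimes_{\kk}A$-module. The sequence (\ref{seq-P}) splits over $E$, so $P\cong P^\circ\otimes_EA$ is free over $A$. If $M$ is an $A$-module with $FM=0$, then (\ref{P-tensor}) gives
\begin{equation}\label{PM}P\otimes_AM=M_{(1)}\oplus\Omega(M_{(2)}).\end{equation}
In particular, $P\otimes_A\kk=\kk\oplus\n$.
\end{chunk}

\begin{lemma}\label{operators-P}
Let $X$ be an admissible complex over $B$, and let $Y$ be the free complex $X\otimes_BP$ over $A$. Then $V(Y)=V^1\oplus V^2$, where
$$V^1=\HH(X\otimes_B\kk)\quad\text{and}\quad V^2=\HH(X\otimes_B\n),$$
and the following statements hold.
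\begin{enumerate}[\rm(a)]
\item\label{operators-P.a} Let $\xi$ be a tangent vector of $B$, and let $D_\xi$ be its operator on $V^1=V(X)$. Then
$$D_{\xi^{(1)}}=D_\xi\oplus0\quad\text{and}\quad D_{\xi^{(2)}}=0\oplus(-\delta D_\xi\delta^{-1}),$$
where $\delta:V^1\to V^2$ is a bijection which does not depend on $\xi$.
\item\label{operators-P.b} The operator $D_\epsilon$ is zero on $V^2$ and maps $V^1$ bijectively onto $V^2$.
\item\label{operators-P.c} The operator $D_\psi$ is zero on $V^1$ and maps $V^2$ bijectively onto $V^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a tangent vector $\eta$ of $A$, the operator $D_\eta$ is the connecting map obtained by tensoring $X$ with the sequence of $B$-modules
\begin{equation}\label{self}0\to\kk\oplus\n\to P\otimes_A\kk_\eta\to\kk\oplus\n\to0.\end{equation}

(\ref{operators-P.a}) Here $F\kk_\eta=0$, so (\ref{PM}) applies. For $\eta=\xi^{(1)}$, the sequence (\ref{self}) is the direct sum of $0\to\kk\to\kk_\xi\to\kk\to0$ and a split sequence. For $\eta=\xi^{(2)}$, it is the direct sum of a split sequence and $\Omega(0\to\kk\to\kk_\xi\to\kk\to0)$. Since $X$ is exact, the connecting maps
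$$\delta:\HH(X\otimes_BM)\to\HH(X\otimes_B\Omega M)$$
given by (\ref{seq-Omega}) are bijective. They anticommute with the connecting maps of short exact sequences in the variable $M$. This proves (\ref{operators-P.a}).

Now let $\eta$ be $\epsilon$ or $\psi$. Then $\kk_\eta=A/(\m_E\oplus\ker\eta|_F)$. So (\ref{self}) is obtained by applying $-\otimes_E\kk$ to (\ref{seq-P}) and pushing out along the map induced by $\eta:F\to\kk$.

(\ref{operators-P.b}) The vector $\epsilon$ vanishes on $K$, so only (\ref{Q1}) contributes to the class of (\ref{self}). Its contribution is $0\to\n\to B\to\kk\to0$. The connecting map for this sequence is bijective because $X$ is exact.

(\ref{operators-P.c}) The vector $\psi$ vanishes on the summand $B$ of $F$, so only (\ref{Q2}) contributes. Its contribution is the pushout of (\ref{seq-n}) along $\psi$, which is (\ref{seq-G}). The connecting map for this sequence is bijective because $X\otimes_BG$ is exact by Lemma~\ref{G}.
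\end{proof}

\begin{chunk}\label{proof-bimodule}{\bf The proof of Theorem~\ref{bimodule}.}
Take $B$ from \ref{setup-B}, $T$ from \ref{T}, and $P$ from \ref{construct}. Assertion (\ref{bimodule.b}) was observed in \ref{construct}. Both $T$ and $T^*$ are admissible. So it suffices to prove that $Y\otimes_AM$ is exact, where $Y=X\otimes_BP$ for an admissible complex $X$, and $M$ is $A$, $\omega_A$, or $N$.

The module $A$ is an extension of $E$ by $F$, and $\omega_A$ is an extension of $F^\vee$ by $E^\vee$. Let $M$ be one of $E$, $F$, $E^\vee$, $F^\vee$. Then $FM=0$, and each $M_{(i)}$ is a direct sum of copies of $B$ or of $\omega_B$. By Lemma~\ref{G}, the complexes $X\otimes_BM_{(i)}$ are exact. By (\ref{seq-Omega}), so is $X\otimes_B\Omega(M_{(2)})$. It follows from (\ref{PM}) that $Y\otimes_AM$ is exact. Therefore $Y$ and $Y\otimes_A\omega_A$ are exact.

It remains to show that each $D_{L_j}$ is bijective on $V(Y)$; see \ref{pencil}. We use Lemma~\ref{operators-P}. The operators $D_z$, $D_u$, $D_v$ preserve $V^1$ and $V^2$. On each summand they are, up to a common sign and conjugation, the operators $D_0$, $D_1$, $D_2$ for $X$. Thus $D_z$ and $[D_v^2,D_u^2]$ are bijective, and $D_z$ anticommutes with $D_u$ and $D_v$. This settles $L_0$ and, by Observation~\ref{higman}, also $L_1$.

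The Schur complements of $D_z$ in $D_{L_2}$ and $D_{L_3}$ are
$$D_{\xi_0^{(2)}}-D_\psi D_z^{-1}D_\epsilon\quad\text{and}\quad D_{\xi_0^{(1)}}-D_\epsilon D_z^{-1}D_\psi.$$
In each expression, one term is bijective on $V^1$ and zero on $V^2$, and the other is bijective on $V^2$ and zero on $V^1$. So both expressions are bijective. \qed
\end{chunk}

\section{Flat homomorphisms.}\label{sec-main}

We can now state and prove the main result.

\begin{theorem}\label{main}
For every field $\kk$ of characteristic zero, there is a homomorphism $R\to S$ of finite dimensional commutative local $\kk$-algebras, both with residue field $\kk$, such that
\begin{enumerate}[\rm(a)]
\item\label{main.a} $S$ is a free $R$-module,
\item\label{main.b} $R$ is $G$-regular,
\item\label{main.c} $S/\m_RS$ is $G$-regular, and
\item\label{main.d} $S$ has a non-free totally reflexive module, all of whose Betti numbers are equal to $2$.
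\end{enumerate}
\end{theorem}

\begin{proof}
With the notation of Theorems~\ref{test} and \ref{bimodule}, define
$$R=A\ltimes\big(\omega_A^{\oplus2}\oplus N\big)\quad\text{and}\quad S=(B\otimes_{\kk}R)\ltimes(P\otimes_AR)^{\oplus2}.$$

(\ref{main.a}) This holds because $P$ is free over $A$.

(\ref{main.b}) Let $Y$ be a minimal totally acyclic complex over $R$. Apply Theorem~\ref{split} to the kernel of the projection $R\to A$. It shows that $Y\otimes_RN$ and $Y\otimes_RN^\vee$ are exact. Theorem~\ref{test}, applied to the minimal free complex $Y\otimes_RA$, gives $Y=0$. So $R$ is $G$-regular by \ref{minimal}.

(\ref{main.c}) The closed fiber is $C=B\ltimes(P\otimes_A\kk)^{\oplus2}$. By Theorem~\ref{bimodule}.(\ref{bimodule.b}), the module $\kk^{\oplus2}$ is a direct summand of $\m_C$. Apply Theorem~\ref{split} with $J=\m_C$. If $Y$ is a minimal totally acyclic complex over $C$, then $Y\otimes_C\kk$ is exact and has zero differential. Hence $Y=0$.

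(\ref{main.d}) Let $X$ be $T$ or $T^*$. As a complex of $B$-modules, $X\otimes_BS$ is a direct sum of copies of
$$X,\qquad X\otimes_BP,\qquad X\otimes_BP\otimes_A\omega_A,\quad\text{and}\quad X\otimes_BP\otimes_AN.$$
All of these are exact by Theorem~\ref{bimodule}. The $S$-dual of $T\otimes_BS$ is $T^*\otimes_BS$. Thus $T\otimes_BS$ is a minimal totally acyclic complex over $S$ which has rank $2$ in every degree. The cokernel of any one of its differentials has the required properties.
\end{proof}

The last observation gives a case in which the Question has a positive answer. It shows that the exact complexes over $R$ which occur in the proof of Theorem~\ref{main} could not have been avoided.

\begin{observation}\label{needed}
Let $R\to S$ be a module-finite flat local homomorphism with $G$-regular closed fiber. If zero is the only minimal exact free complex over $R$, then $S$ is $G$-regular.
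\end{observation}

\begin{proof}
Let $Y$ be a minimal totally acyclic complex over $S$. Then $Y$ and $\Hom_S(Y,S)$ are exact free complexes over $R$. Every free complex over a local ring is the direct sum of a minimal complex and a contractible one. So both complexes are contractible over $R$, and they remain exact modulo $\m_R$. Hence $Y/\m_RY$ is a minimal totally acyclic complex over the closed fiber, and $Y=0$.
\end{proof}

\begin{remark}
The closed fiber in Theorem~\ref{main} is not Gorenstein, and Proposition~\ref{linear} depends on characteristic zero. We do not know whether there is a counterexample in positive characteristic, or one whose closed fiber is regular.
\end{remark}

\end{document}
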